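\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\Qa}{Q^{\mathrm a}}
\newcommand{\Qr}{Q^{\mathrm r}}

\begin{document}
\title[Relativistic near-vacuum solutions in critical Lebesgue spaces]{Relativistic collision absorption and global near-vacuum solutions in critical Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q20; Secondary: 35B40, 76P05}
\keywords{Relativistic Boltzmann equation, near vacuum, critical Lebesgue spaces, scattering}

\begin{abstract}
We prove global well-posedness and scattering near vacuum for the cutoff relativistic Boltzmann equation for every $\gamma>-2$, with no regularity assumption on the data. Smallness is required only of the scale-invariant norm $\||x|^{1-3/r}(p^0)^mf_0\|_{L^r_{x,p}}$, where $\max\{3,3/(2+\gamma)\}\le r<\infty$ and $m$ is large. For $\gamma\ge-1$, which includes hard balls and all harder potentials, this allows $L^3$ data without a spatial weight. The ranges of $\gamma$ and $r$ and the power of $|x|$ are optimal, in the sense that beyond them arbitrarily small data are strongly collisional. The proof uses a Lorentz-invariant change of variables to absorb part of the gain term into the loss term.
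\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Cauchy problem and its scaling}
A sufficiently dilute gas released into empty space should disperse before collisions have changed it much. We determine which weighted Lebesgue norms can measure this diluteness for a relativistic gas. Let $p^0=\sqrt{1+|p|^2}$ and $\widehat p=p/p^0$, and consider
\begin{equation}\label{eq}
\partial_tf+\widehat p\cdot\nabla_xf=Q^+(f,f)-f\,\nu[f],\qquad f(0)=f_0\ge0,
\end{equation}
for $t\ge0$ and $x,p\in\R^3$, where
\[
Q^+(f,h)=\int_{\R^3}\!\int_{\mathbb S^2}Bf(p')h(q')\,d\omega\,dq,\qquad
\nu[h]=\int_{\R^3}K(p,q)h(q)\,dq,\qquad K=\int_{\mathbb S^2}B\,d\omega .
\]
Put $g=g(p,q)=\sqrt{2(p^0q^0-p\cdot q-1)}$, $\mathfrak s=4+g^2$, $P=p+q$ and $E=p^0+q^0$. The outgoing momenta and the scattering angle are given by
\begin{equation}\label{post}
p'=\frac P2+\frac g2\Big(\omega+\frac{P(P\cdot\omega)}{\sqrt{\mathfrak s}(E+\sqrt{\mathfrak s})}\Big),\qquad q'=P-p',
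\end{equation}
and $g^2\cos\theta=(p-q)\cdot(p'-q')-(p^0-q^0)(p'^0-q'^0)$. We use the normalization of \cite{HLPZ}, with Grad's cutoff:
\[
B=\frac{g^\gamma\sqrt{\mathfrak s}}{4p^0q^0}\,\sigma_0(\theta),\qquad\sigma_0\ge0,\qquad
0<\bar\sigma:=\int_{\mathbb S^2}\sigma_0\,d\omega<\infty .
\]
Hard balls correspond to $\gamma=1$ and constant $\sigma_0$. Equation \eqref{eq} is invariant under $f\mapsto\lambda f(\lambda t,\lambda x,p)$, and this scaling preserves $\||x|^{1-3/r}f_0\|_{L^r_x}$.

We work along free characteristics and write
\[
f^\#=f(t,x+t\widehat p,p),\quad f^*=\operatorname*{ess\,sup}_{t>0}|f^\#|,\quad
\I f=\int_0^\infty f^\#dt,\quad U\phi=\phi(x-t\widehat p,p).
\]
A \emph{mild solution} is a measurable $f\ge0$ such that, for almost every $(x,p)$, the functions $Q^+(f,f)^\#$ and $(f\nu[f])^\#$ are locally integrable in $t$ and
$f^\#(t)=f_0+\int_0^t(Q^+(f,f)-f\nu[f])^\#ds$. Its \emph{optical depth} is
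\[
\tau_f(x,p)=\I\nu[f]\in[0,\infty].
\]
Thus $\exp(-\tau_f)$ is the probability that a particle starting from $(x,p)$ never collides.

\subsection{Assumptions and the main results}
Assume that
\begin{equation}\label{range}
\gamma>-2,\qquad\max\Big\{3,\frac3{2+\gamma}\Big\}\le r<\infty,\qquad\ell=1-\frac3r .
\end{equation}
If $r>3$, assume also that
\begin{equation}\label{ang}
\sup_\theta\,\sigma_0(\theta)\sin^2\theta<\infty .
\end{equation}
This allows every bounded $\sigma_0$, and every $\sigma_0\lesssim(\sin\theta)^{-a}$ with $a<2$. Write $\|\cdot\|_b$ for the norm of $L^b(\R^3_x\times\R^3_p)$, and define
\[
W=|x|^\ell(p^0)^m,\qquad V=(p^0)^{m/2},\qquad
\E_T(f)=\|W(\one_{t\le T}f)^*\|_r,\qquad\E=\E_\infty .
\]

\begin{theorem}\label{main}
Under these assumptions there is $m_0=m_0(\gamma,r,\sigma_0)$, equal to $\max\{5,\gamma+3\}$ if $r=3$, with the following property. For every $m\ge m_0$ there are $\delta_*,C>0$ such that the following hold whenever $f_0\ge0$ and $\|Wf_0\|_r\le\delta_*$.
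\begin{enumerate}
\item[(i)] Problem \eqref{eq} has a global mild solution with $\E(f)\le C\|Wf_0\|_r$. It is unique among mild solutions with $\E_T(f)<\infty$ for every finite $T$.
\item[(ii)] $Wf^\#(t)$ is continuous in $L^r$ and converges in $L^r$ as $t\to\infty$.
\item[(iii)] Two such solutions satisfy $\|V(f-\tilde f)^*\|_{r'}\le C\|V(f_0-\tilde f_0)\|_{r'}$. If $f_{0,k}$ are such data and $\|W(f_{0,k}-f_0)\|_r\to0$, then $\E_T(f_k-f)\to0$ for every finite $T$.
\item[(iv)] The optical depth is small on average:
\begin{equation}\label{thin}
\|Vf_0\,\tau_f\|_{r'}\le C\|Wf_0\|_r\,\|Vf_0\|_{r'} .
\end{equation}
The right side is finite if, for example, $f_0$ has bounded support in $x$.
\end{enumerate}
\end{theorem}

No condition in \eqref{range} can be relaxed without losing (iv).

\begin{theorem}\label{sharp}
Let $\gamma>-3$.
\begin{enumerate}
\item[(i)] If $\gamma\le-2$, every global mild solution has $\tau_f=\infty$ almost everywhere on $\{f_0>0\}$.
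\item[(ii)] Let $1\le\rho<\infty$ and $\ell_1,m_1\ge0$, and suppose that one of the inequalities
\begin{equation}\label{three}
\rho\ge3,\qquad\rho(2+\gamma)\ge3,\qquad\ell_1\ge1-3/\rho
\end{equation}
fails. Then there are data $f_{0,k}=A_k\one_{E_k}$, with $E_k\subset\{|p|\le1\}$ bounded, such that $\|\langle x\rangle^{\ell_1}(p^0)^{m_1}f_{0,k}\|_\rho\to0$, while any global mild solutions $f_k$ with these data satisfy
\[
|E_k\cap\{\tau_{f_k}\le M\}|/|E_k|\to0\qquad\text{for every }M<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If \eqref{ang} and \eqref{three} hold and $m_1$ is large, Theorem~\ref{main} applies with $r=\rho$. By \eqref{thin}, the last quotient then tends to $1$ for every $M>0$ along any sequence of such data that tends to zero. So \eqref{three} is the exact condition, endpoints included, under which small data give a weakly collisional gas.
\end{remark}

\begin{remark}
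Theorem~\ref{sharp} does not assert blow-up, and we do not settle global existence for $\gamma\le-2$. For $\rho<3$, a small-data theorem would by scaling cover all bounded compactly supported data, of any size. The exponent $m_0$ is not optimized.
\end{remark}

\subsection{Relation to the anisotropic theory}
The closest earlier result is due to Hu, Liu, Peng and Zhou \cite{HLPZ}. They assume that $\sigma_0$ is bounded, $\rho<\infty$, and
\begin{equation}\label{old}
\begin{gathered}
-2<\gamma\le1,\qquad\rho>\max\Big\{\frac3{2+\gamma},\frac2{|\gamma|}\Big\}\ \text{ if }\gamma<0,\qquad\rho>2\ \text{ if }\gamma\ge0,\\
\ell_1>1+\frac3{\rho'},\qquad m_1>\frac{3\ell_1}2+\frac12+\frac1{2\rho'},\qquad W_0=\langle x-\widehat p\rangle^{\ell_1}(p^0)^{m_1}.
\end{gathered}
\end{equation}
They construct global solutions for data small in a $W_0$-weighted Besov norm $\widetilde L^\rho_{p,x_1}(B^{2/\rho}_{\rho,1})$, which takes $2/\rho$ derivatives in $y=(x_2,x_3)$. That norm controls both $\|W_0f_0\|_\rho$ and $\|W_0f_0\|_{L^\rho_{p,x_1}L^\infty_y}$.

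For $\rho\ge3$, Theorem~\ref{main} removes the derivatives and the restrictions $\gamma\le1$ and $\rho>2/|\gamma|$. It includes the endpoint $\rho=3/(2+\gamma)$, allows unbounded $\sigma_0$, and lowers the spatial exponent from above $4-3/\rho$ to $1-3/\rho$. If $\gamma\ge-1$ and $\rho\ge3$, its case $r=3$ already contains the data space of \cite{HLPZ}. Indeed $m_1>7-5/\rho>6-3/\rho$, so $\|(p^0)^5f_0\|_3\lesssim\|W_0f_0\|_\rho$ by H\"older's inequality.

Theorem~\ref{main} does not cover $2<\rho<3$, and for $\gamma<-1$ our $m_0$ may exceed $m_1$. Derivatives are unnecessary in those cases too. The next statement is a short consequence of two estimates from \cite{HLPZ}. Theorems~\ref{main} and~\ref{sharp} do not depend on that paper.

\begin{theorem}\label{aniso}
Assume \eqref{old} with $\sigma_0$ bounded, and put $\|\phi\|_Y=\|W_0\phi\|_{L^\rho_{p,x_1}L^\infty_y}$. If $f_0\ge0$ and $\|f_0\|_Y$ is small enough, then \eqref{eq} has exactly one global mild solution with $\|f^*\|_Y\le2\|f_0\|_Y$.
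\end{theorem}

\subsection{Ideas and strategies}
A fast particle that meets a slow one is hardly deflected. For such collisions the gain term resembles $f\nu[f]$. This is an obstacle, because a small Lebesgue norm does not bound $\tau_f$ uniformly.

\medskip\noindent\textit{Absorption.}
We single out the collisions in which the outgoing particle inherits its energy from one incoming particle. In the weighted $L^r$ balance they are controlled by a fraction $\vartheta<1$ of the loss term, however large $\nu[f]$ is. This is why no upper bound on $\gamma$ is needed.

\medskip\noindent\textit{The spatial weight.}
The vector $p^0(x-t\widehat p)$ is linear in the four-momentum. Negative powers of linear functions have uniformly bounded averages over the relevant collision surfaces. This replaces a pointwise comparison of incoming and outgoing weights, and it gives the endpoint $\ell=1-3/r$.

\medskip\noindent\textit{The remaining collisions.}
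They are bounded pointwise by $\nu$ applied to a weighted square of $f$, which free dispersion controls. Differences of solutions are estimated in $L^{r'}$ on backward light cones, where that norm is automatically finite.

\subsection{Related works}
The classical near-vacuum theory begins with Illner and Shinbrot \cite{IS}. The Strichartz estimates of Castella and Perthame \cite{CP} were applied to it by Ars\'enio \cite{Ar}. He and Jiang \cite{HJ1,HJ2} identified the role of $L^3_{x,v}$ and treated $-1\le\gamma<0$ under an auxiliary integrability condition; see also \cite{CDP}. He, Jiang, Kuo and Liang \cite{HJKL} treated $0\le\gamma\le1$. Chou, He, Jiang and Spector \cite{CHJS} recently reached $-2<\gamma<-1$, assuming directional Sobolev regularity and a bounded angular factor. Results in Besov spaces appear in \cite{HLPZc,Ni}. Our dispersive estimates, and the use of a lower Lebesgue exponent for differences, follow this line of work. A reduction of the gain term to integrals over pairs of particles is also used in \cite{CHJS}. For the Landau equation with $\gamma\le-2$, see \cite{Li}.

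For the relativistic equation, Glassey \cite{Gl} and Strain \cite{St} obtained global solutions in weighted $L^\infty$ spaces under restrictions on the form or the support of the cross section. Cao and Li \cite{CL} treated the Vlasov--Maxwell--Boltzmann system with smooth, rapidly decaying data.

Absorbing gain by loss in weighted Lebesgue norms is a known device for the classical homogeneous equation; see Desvillettes and Mouhot \cite{DM}. There it rests on the change of variables from the cancellation lemma of \cite{ADVW}. Jang and Strain \cite{JS} explain that this map at fixed $\omega$ is not available in the relativistic case. Lemma~\ref{cv} avoids it by identifying the collision measure through its symmetries.

\subsection{Other notations}
We write $A\lesssim B$ for $A\le CB$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $b'$ for the exponent conjugate to $b$. Put $D=\partial_t+\widehat p\cdot\nabla_x$ and
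\[
z=\cos^2\frac\theta2,\quad\kappa=\frac{5+\gamma}2,\quad e=\frac{\gamma-1}2,\quad
\Delta(p,q)=\frac g{\sqrt{p^0q^0}},\quad\zeta_p=\Big|\widehat p-\frac xt\Big| .
\]
Then $UW=(t\zeta_p)^\ell V^2$. We always require
\begin{equation}\label{mcond}
m\ge\gamma+9-20/r,\qquad m\ge\kappa,\qquad m>2+2\kappa/r .
\end{equation}
For $r=3$ these follow from $m\ge\max\{5,\gamma+3\}$. For $r>3$ we enlarge $m_0$ further in Proposition~\ref{absorb} and Lemma~\ref{local}.

Replacing $\sigma_0(\theta)$ by $\frac12(\sigma_0(\theta)+\sigma_0(\pi-\theta))$ changes neither $Q^+(f,f)$ nor $\nu$. We therefore assume that $\sigma_0$ is invariant under $z\mapsto1-z$. Then
\[
\Lambda(s)=\frac1{\bar\sigma}\int_{\mathbb S^2}z^s\sigma_0\,d\omega\qquad(s\ge0)
\]
decreases strictly to $0$, with $\Lambda(0)=1$ and $\Lambda(1)=\frac12$.

\subsection{Organization of the paper}
Section~\ref{s2} treats free transport, and Section~\ref{s3} the collision geometry. They are combined in Sections~\ref{s4} and~\ref{s5}. Theorems~\ref{main} and~\ref{aniso} are proved in Section~\ref{s6}, and Theorem~\ref{sharp} in Section~\ref{s7}. Elementary identities and inequalities are in the appendix.

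\section{Free transport and weighted interaction estimates}\label{s2}

We begin with a time-weighted form of the standard kinetic Strichartz estimate.

\begin{lemma}\label{str}
Let $1<a<\infty$, $0<s<1/a$, $s\le1/b\le1/a$ and $1/a_\pm=1/a\pm s/3$. Then
\[
\|t^{s-1/b}\phi(x-tv,v)\|_{L^b((0,\infty);L^{a_-}_xL^{a_+}_v)}\lesssim\|\phi\|_{L^a_{x,v}} .
\]
\end{lemma}

\begin{proof}
Replacing $\phi$ by $|\phi|^{a/2}$ multiplies $s$ and all reciprocal exponents by $a/2$. So we may take $a=2$, and then $a_-=a_+'$. The dispersive estimate of \cite{CP} gives
\[
\|\phi(x-tv,v)\|_{L^{a_-}_xL^{a_+}_v}\le|t|^{-2s}\|\phi\|_{L^{a_+}_xL^{a_-}_v}.
\]
By the $TT^*$ argument, it suffices that the kernel $(tt')^{s-1/b}|t-t'|^{-2s}$ define a bounded form on $L^{b'}\times L^{b'}$. This is Lemma~\ref{sw} with $n=1$, $\lambda=2s$ and $\alpha=\beta=1/b-s$.
\end{proof}

For $H=H(x,p)$, let $\widetilde H(x,\widehat p)=(p^0)^{10/r}H(x,p)$, extended by zero to $|v|\ge1$. For an interval $I\subset[0,\infty)$, set
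\[
\|H\|_{S(I)}=\|\widetilde H(x-tv,v)\|_{L^{2r/3}(I\times\R^3_x;L^{2r/5}_v)},\qquad
\mathscr S_I(f)=\|(Wf^*)^2\|_{S(I)}^{1/2}.
\]
Since $dp=(p^0)^5d\widehat p$, Lemma~\ref{str} with $a=r/2$ and $s=1/b=3/(2r)$ gives
\begin{equation}\label{S}
\|H\|_{S(I)}\lesssim\|H\|_{r/2},\qquad\mathscr S_I(f)\lesssim\E(f).
\end{equation}
In particular, if $\E(f)<\infty$, then $\mathscr S_I(f)\to0$ as $|I|\to0$.

\begin{proposition}[Interaction estimate]\label{inter}
Let $(\alpha,\beta)$ be one of $(-\ell,2\ell)$, $(0,2\ell)$ and $(0,0)$. For nonnegative functions $G,H$ of $(x,p)$,
\[
\int_It^{-\ell}\iiint\frac{UG(p)\,UH(q)}{\zeta_p^\alpha\,\Delta^{\ell-\alpha-\beta}\,\zeta_q^\beta}\,
\frac{K(p,q)}{V(p)V(q)}\,dp\,dq\,dx\,dt\lesssim\|G\|_{r'}\|H\|_{S(I)} .
\]
\end{proposition}

\begin{proof}
By \eqref{range}, $\gamma\ge-1-\ell$. Hence \eqref{A1} gives
\begin{equation}\label{K}
K\lesssim(p^0q^0)^e\Delta^\gamma\lesssim(p^0q^0)^e\Delta^{-1-\ell}.
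\end{equation}
By \eqref{mcond}, $e-m/2\le-5+10/r\le-5/r$. Let $\widetilde G(x,\widehat p)=(p^0)^{5/r'}G(x,p)$, extended by zero, and let $\lambda=1+2\ell-\alpha-\beta\in[1,3)$. As $\Delta\ge|\widehat p-\widehat q|$, the integral in $p,q$ is at most a constant times
\[
\iint\frac{\widetilde G(x-tv,v)\,\widetilde H(x-tw,w)}{|v-x/t|^\alpha|v-w|^\lambda|w-x/t|^\beta}\,dv\,dw
\lesssim\|\widetilde G(x-tv,v)\|_{L^{(2r)'}_v}\|\widetilde H(x-tv,v)\|_{L^{2r/5}_v}.
\]
Here Lemma~\ref{sw} applies: the two reciprocal exponents add up to $1+2/r$, we have $\alpha+\beta+\lambda=3-6/r$ and $\alpha\le0\le\alpha+\beta$, and $\beta\le2-6/r<3-15/(2r)$.

Now use Lemma~\ref{str} with $a=r'$, $s=3/(2r)$ and $b=(2r/3)'$. Since $s-1/b=-\ell$, it gives
\[
\|t^{-\ell}\widetilde G(x-tv,v)\|_{L^{(2r/3)'}_{t,x}L^{(2r)'}_v}\lesssim\|G\|_{r'} .
\]
H\"older's inequality in $(t,x)$ finishes the proof.
\end{proof}

\section{Collision geometry and absorption}\label{s3}

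In this section $t>0$ and $x$ are fixed. Let $d\Pi=B\,d\omega\,dp\,dq$. The invariance of $d\omega\,dp\,dq/(p^0q^0)$ under the exchange of incoming and outgoing momenta gives the usual weak form
\[
\int Q^+(u,h)\phi\,dp=\int u(p)h(q)\phi(p')\,d\Pi .
\]
Clearly $\int z^s\Psi(p,q)\,d\Pi=\Lambda(s)\iint\Psi K\,dp\,dq$. We need a counterpart with $p'$ in place of $p$.

\begin{lemma}\label{cv}
For measurable $\Psi\ge0$ and $s\ge0$,
\begin{equation}\label{cv1}
\int z^{s+\kappa}\Psi(p',q)\,d\Pi\le\Lambda(s)\iint\Psi K\,dp\,dq .
\end{equation}
If \eqref{ang} holds, $0\le\alpha<1$ and $N(p)=p^0x-tp$, then
\begin{equation}\label{cv2}
\int z^\kappa\frac{|N(p')|^\alpha}{|N(p)|^\alpha}\Psi(p',q)\,d\Pi\le C_\alpha\iint\Psi K\,dp\,dq,
\end{equation}
where $C_\alpha$ depends only on $\alpha$ and $\sigma_0$.
\end{lemma}

\begin{proof}
We use the four-vector notation of the appendix. Fix $p',q,z$ and put $a=g(p',q)>0$. By \eqref{A2}, the momentum $p$ satisfies $g(p,q)^2=a^2/z$ and $g(p,p')^2=a^2(1-z)/z$. Hence
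\[
(\mathbf p-\mathbf p'|\mathbf p')=(\mathbf p-\mathbf p'|\mathbf q)=-\tfrac12g(p,p')^2,\qquad
(\mathbf p'+\mathbf q|\mathbf p')=(\mathbf p'+\mathbf q|\mathbf q)=-\tfrac12(4+a^2).
\]
It follows that $p$ lies on the circle
\begin{equation}\label{circle}
\mathbf p=\mathbf p'+c(\mathbf p'+\mathbf q)+\sqrt{(4+a^2)c(1+c)}\,(\mathbf n_1\cos\varphi+\mathbf n_2\sin\varphi),\qquad
c=\frac{a^2}{4+a^2}\,\frac{1-z}z,
\end{equation}
where $\mathbf n_1,\mathbf n_2$ is an orthonormal basis of $\{\mathbf p',\mathbf q\}^\perp$. We claim that, in these variables,
\begin{equation}\label{exact}
d\Pi=\frac2{\bar\sigma}\,J\sigma_0\,d\varphi\,dz\,K(p',q)\,dp'\,dq,\qquad
J=z^{-\frac{3+\gamma}2}\,\frac{4+a^2/z}{4+a^2}\le z^{-\kappa}.
\end{equation}

Remove the factor $dq/q^0$ from both sides and fix $q$. Both remaining measures on the pairs $(p,p')$ are defined in Lorentz-invariant terms, so we may take $q=0$. They are then invariant under $SO(3)$. The numbers $g,z$ determine $|p|$, $|p'|$ and $p\cdot p'$, and hence the $SO(3)$ orbit of $(p,p')$. By averaging over $SO(3)$, it suffices to compare the measures on functions of $(g,z)$.

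For $q=0$ we have $p^0=1+g^2/2$. On such functions, $dp/p^0$ therefore reduces to $2\pi g^2\sqrt{4+g^2}\,dg$, and $d\omega$ reduces to $4\pi\,dz$. The two sides of \eqref{exact} become
\[
2\pi^2\sigma_0\,g^{\gamma+2}(4+g^2)\,dg\,dz\qquad\text{and}\qquad2\pi^2\sigma_0\,J\,a^{\gamma+2}(4+a^2)\,da\,dz .
\]
They agree because $g=a/\sqrt z$. This proves \eqref{exact}, and \eqref{cv1} follows.

For \eqref{cv2}, fix $p',q$ with $N(p')\ne0$. The function $L(\mathbf p)=N(p)\cdot N(p')/|N(p')|^2$ is linear in $\mathbf p$, with $L(\mathbf p')=1$ and $|L(\mathbf p)|\le|N(p)|/|N(p')|$. By \eqref{circle}, after a shift of $\varphi$,
\[
L(\mathbf p)=1+A_1c+A_2\sqrt{c(1+c)}\cos\varphi,
\]
where $A_1,A_2$ do not depend on $z,\varphi$. Now use \eqref{exact} and Lemma~\ref{sub}.
\end{proof}

Let $0<\varepsilon<1$, to be fixed below, and define
\[
\mathcal A=\{(1-z)q^0\le\varepsilon^2zp^0\},\qquad
\mathcal R=\{\varepsilon^2zp^0<(1-z)q^0<\varepsilon^{-2}zp^0\}.
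\]
The exchange $p\leftrightarrow q$ at fixed $\omega$ preserves $p'$, $d\Pi$ and $\mathcal R$. It sends $z$ to $1-z$ and maps $\mathcal A$ onto the complement of $\mathcal A\cup\mathcal R$. Define the absorbed and the remaining parts of the gain term by
\[
\int\Qa(u,h)\phi\,dp=2\int_{\mathcal A}u(p)h(q)\phi(p')\,d\Pi,\qquad
\int\Qr(u,h)\phi\,dp=\int_{\mathcal R}u(p)h(q)\phi(p')\,d\Pi .
\]
Then $\Qr$ is symmetric and $Q^+(f,f)=\Qa(f,f)+\Qr(f,f)$. By \eqref{A3},
\begin{equation}\label{energy}
p'^0\le(1+\varepsilon)^2zp^0\ \text{ on }\mathcal A,\qquad
p'^0\le(1+\varepsilon^{-1})^2zp^0\ \text{ on }\mathcal A\cup\mathcal R .
\end{equation}

Call $(b,w)$ \emph{admissible} if it is one of the pairs $(r,W)$, $(r',V)$ and $(2r,(p^0)^{m+1})$. When $w$ multiplies a function of $(t,x,p)$, it stands for $Uw$.

\begin{proposition}[Absorption]\label{absorb}
Assume \eqref{mcond}, and let $m$ be large if $r>3$. There are $\varepsilon,\vartheta\in(0,1)$, independent of $t,x$, such that for every admissible pair and all $u,h\ge0$ with $\nu=\nu[h]$ finite almost everywhere,
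\[
\|\nu^{-1/b'}w\,\Qa(u,h)\|_{L^b_p}\le\vartheta\,\|\nu^{1/b}wu\|_{L^b_p}.
\]
If $h=0$ the left side is read as zero; otherwise $\nu>0$.
\end{proposition}

\begin{proof}
First let $w=(p^0)^j$, and put $s=j-\kappa/b'$. By \eqref{mcond}, $s>1$ for each admissible pair of this form. Let $\phi\ge0$. We use \eqref{energy}, H\"older's inequality for the measure $z^sh(q)\,d\Pi$, and \eqref{cv1}:
\begin{align*}
\int w\Qa(u,h)\phi\,dp
&\le2(1+\varepsilon)^{2j}\int(wu)(p)\cdot z^{\kappa/b'}\phi(p')\cdot z^sh(q)\,d\Pi\\
&\le2(1+\varepsilon)^{2j}\Lambda(s)\,\|\nu^{1/b}wu\|_{L^b_p}\|\nu^{1/b'}\phi\|_{L^{b'}_p}.
\end{align*}
Since $2\Lambda(s)<1$, the claim follows by duality when $\varepsilon$ is small.

It remains to treat $(r,W)$ with $r>3$. Now $w=|N(p)|^\ell(p^0)^{m-\ell}$. With $s=m-\ell-\kappa/r'$,
\begin{align*}
\int w\Qa(u,h)\phi\,dp
&\le2(1+\varepsilon)^{2m}\int z^s(wu)(p)\cdot z^{\kappa/r'}\frac{|N(p')|^\ell}{|N(p)|^\ell}\phi(p')\cdot h(q)\,d\Pi\\
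&\le2(1+\varepsilon)^{2m}\Lambda(rs)^{1/r}C_{\ell r'}^{1/r'}\,\|\nu^{1/r}wu\|_{L^r_p}\|\nu^{1/r'}\phi\|_{L^{r'}_p}.
\end{align*}
Here \eqref{cv2} applies because $\ell r'=(r-3)/(r-1)<1$. For all large $m$ we have $2\Lambda(rs)^{1/r}C_{\ell r'}^{1/r'}<1$. Given such an $m$, take $\varepsilon$ small.
\end{proof}

From now on $\varepsilon$ is fixed, and constants may depend on it.

\section{Nonlinear estimates}\label{s4}

The first estimate below bounds the solution. The second is used for differences.

\begin{proposition}\label{nonlin}
For nonnegative $u,h,d$ and every interval $I\subset[0,\infty)$,
\begin{gather}
\|W\,\I\Qr(u,h)\|_r\lesssim\E(u)\E(h),\label{N1}\\
\big\|V\,\I\big(\one_I\big[\Qa(u,d)+\Qr(u,d)+u\,\nu[d]\big]\big)\big\|_{r'}\lesssim\mathscr S_I(u)\,\|Vd^*\|_{r'}.\label{N2}
\end{gather}
\end{proposition}

\begin{proof}
We first prove \eqref{N1}. Since $\Qr(u,h)\le\Qr(u+h,u+h)$, homogeneity reduces it to the case $u=h$. Let $n=3m/2$, $\bar u=(p^0)^nu$ and $\phi\ge0$. By $2\bar u(p)\bar u(q)\le\bar u(p)^2+\bar u(q)^2$ and the symmetry $p\leftrightarrow q$,
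\[
\int(p^0)^n\Qr(u,u)\phi\,dp\le\int_{\mathcal R}\Big(\frac{p'^0}{p^0q^0}\Big)^n\bar u(q)^2\phi(p')\,d\Pi
\lesssim\int z^n(q^0)^nu(q)^2\phi(p')\,d\Pi ,
\]
where the last step uses \eqref{energy}. As $n\ge\kappa$, \eqref{cv1} gives the pointwise bound
\[
V^3\Qr(u,u)\lesssim\nu[V^3u^2].
\]
Let $F=Wu^*$, so that $u\le(t\zeta_p)^{-\ell}V^{-2}UF$. For $G\ge0$ we obtain
\[
\iint GW\,\I\Qr(u,u)\,dx\,dp\lesssim\int_0^\infty t^{-\ell}\iiint\frac{\zeta_p^\ell\,UG(p)\,UF(q)^2}{\zeta_q^{2\ell}}\,\frac{K(p,q)}{V(p)V(q)}\,dp\,dq\,dx\,dt .
\]
By Proposition~\ref{inter} and \eqref{S}, this is at most $C\|G\|_{r'}\|F\|_r^2$. This proves \eqref{N1}.

For \eqref{N2}, let $G=Vd^*$, and test against $\Phi\ge0$ with $\|\Phi\|_r=1$. We suppress $U$. At fixed $(t,x)$, the two gain terms contribute at most
\[
2t^{-\ell}\int_{\mathcal A\cup\mathcal R}\frac{V(p')}{V(p)^2V(q)}\,\zeta_p^{-\ell}F(p)\Phi(p')G(q)\,d\Pi .
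\]
For $\eta>0$ and $\Delta=\Delta(p,q)$,
\begin{equation}\label{young}
2\zeta_p^{-\ell}F(p)\Phi(p')\le\eta^{-1}\Delta^\ell\zeta_p^{-2\ell}F(p)^2+\eta\,\Delta^{-\ell}\Phi(p')^2 .
\end{equation}
In the first term we use $V(p')\lesssim V(p)$. For the second, put $\chi=p'^0/(zp^0)$, which is bounded by \eqref{energy}. By \eqref{A2}, $\Delta=\chi^{1/2}\Delta(p',q)$, so
\[
\frac{V(p')}{V(p)^2}\,\Delta^{-\ell}=\frac{\chi^{m-\ell/2}z^m}{V(p')\Delta(p',q)^\ell}\lesssim\frac{z^\kappa}{V(p')\Delta(p',q)^\ell}.
\]
After applying \eqref{cv1} to this term, the total contribution is at most a constant times
\[
t^{-\ell}\iint\Big(\eta^{-1}\Delta^\ell\zeta_p^{-2\ell}F(p)^2+\eta\,\Delta^{-\ell}\Phi(p)^2\Big)G(q)\,\frac{K(p,q)}{V(p)V(q)}\,dp\,dq .
\]
The term $u\,\nu[d]$ obeys the same bound, by \eqref{young} with $p$ in place of $p'$. Integrate over $I\times\R^3$, exchange the names of $p$ and $q$, and apply Proposition~\ref{inter} with $(\alpha,\beta)=(0,2\ell)$ and $(0,0)$. By \eqref{S}, the result is at most $C(\eta^{-1}\mathscr S_I(u)^2+\eta)\|G\|_{r'}$. Optimizing in $\eta$ proves \eqref{N2}.
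\end{proof}

\section{The linear problem and a priori estimates}\label{s5}

By a \emph{cone} we mean a set $\Omega=\{(t,x):t\in I,\ |x|<R-t\}$, with $I=[t_1,t_2]\subset[0,\infty)$ and $R<\infty$. Since $|\widehat p|<1$, a characteristic meets $\Omega$ in a time interval that is empty or begins at $t_1$. Put
\[
[u]_\Omega=\|V(\one_\Omega u)^*\|_{r'} .
\]
We first check that the quantities to be absorbed are finite.

\begin{lemma}\label{local}
Let $m\ge\max\{5,\gamma+3\}$ if $r=3$, and let $m$ be large if $r>3$. Then $\|\one_{|x|<R}V\phi\|_{r'}\le C_R\|W\phi\|_r$. If $u,h\ge0$ and $\E(u),\E(h)<\infty$, then $\nu[h]$ is locally integrable, and for every cone
\[
[u]_\Omega<\infty,\qquad\int_{\Omega\times\R^3}\nu[h]\,(Vu)^{r'}\,dt\,dx\,dp<\infty .
\]
\end{lemma}

\begin{proof}
Let $(b,n)=(3,m)$ if $r=3$, and $(b,n)=(5/2,m-2)$ if $r>3$. H\"older's inequality gives $\|\one_{|x|<R}(p^0)^n\phi\|_b\le C_R\|W\phi\|_r$. The first assertion and the finiteness of $[u]_\Omega$ follow if
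\[
n-m/2>3(1/r'-1/b).
\]
By \eqref{K}, \eqref{A1} and Young's inequality on the unit ball of velocities,
\[
\|(p^0)^{-e-5/b}\nu[h]\|_{L^b_p}\lesssim\|(p^0)^{e+5/b'}h\|_{L^b_p}.
\]
So $(p^0)^{-e-5/b}\nu[h]\in L^b(\Omega\times\R^3)$ if $n\ge e+5/b'$. Finally, $r'b'\le b$. Hence $(p^0)^{e+5/b}(Vu)^{r'}\in L^{b'}(\Omega\times\R^3)$ by H\"older's inequality if
\[
n-\frac m2>\frac{e+5/b}{r'}+3\Big(\frac1{r'b'}-\frac1b\Big).
\]
All three conditions hold for large $m$. For $r=3$ they read $m>2$, $m\ge\gamma/2+17/6$ and $m>2\gamma/3+20/9$, and they follow from $m\ge\max\{5,\gamma+3\}$.
\end{proof}

In particular, $\nu[h]$ is locally integrable along almost every characteristic.

\begin{proposition}\label{linear}
Let $h,\phi,S\ge0$, with $\E(h)$, $\|W\phi\|_r$ and $\|W\I S\|_r$ finite. Then
\[
Du+\nu[h]u=\Qa(u,h)+S,\qquad u(0)=\phi,
\]
has a mild solution $u=L_h(\phi,S)\ge0$, which is additive and monotone in $(\phi,S)$. For every admissible pair,
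\begin{equation}\label{lin}
\|wu^*\|_b+\|\nu[h]^{1/b}wu\|_{L^b_{t,x,p}}\le\frac2{1-\vartheta}\big(\|w\phi\|_b+\|w\I S\|_b\big).
\end{equation}
If $\phi$ and $S$ vanish for $|x|\ge R$, then $u$ vanishes for $|x|\ge R+t$.
\end{proposition}

\begin{proof}
Let $\nu=\nu[h]$. Solve along characteristics
\[
Du_0+\nu u_0=S,\quad u_0(0)=\phi,\qquad Du_{i+1}+\nu u_{i+1}=\Qa(u_i,h),\quad u_{i+1}(0)=0 .
\]
Let $a_i$ be the larger of $\|wu_i^*\|_b$ and $\|\nu^{1/b}wu_i\|_{L^b_{t,x,p}}$. Apply Lemma~\ref{ode} on each characteristic, along which $w$ is constant, and take the $L^b$ norm in $(x,p)$. With Proposition~\ref{absorb}, this gives
\[
a_0\le\|w\phi\|_b+\|w\I S\|_b,\qquad a_{i+1}\le\vartheta a_i .
\]
So $u=\sum_iu_i$ satisfies \eqref{lin}. By Proposition~\ref{absorb} for $(r,W)$ and H\"older's inequality in time, each $\Qa(u_i,h)$ and their sum $\Qa(u,h)$ are locally integrable along almost every characteristic. Thus $u$ is a mild solution, by monotone convergence. The other properties hold for each $u_i$.
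\end{proof}

\begin{proposition}\label{diff}
Let $u,\tilde u,h,\tilde h\ge0$ have finite $\E$, and let $\Omega$ be a cone with time interval $I=[t_1,t_2]$. Suppose that $(u,h)$ and $(\tilde u,\tilde h)$ both satisfy
\[
Du+\nu[h]u=\Qa(u,h)+\Qr(h,h)
\]
on $I$ in the mild sense. Then, with $C$ independent of $\Omega$,
\[
[u-\tilde u]_\Omega\le C\|\one_{|x|<R}V(u-\tilde u)(t_1)\|_{r'}+C\,\mathscr S_I(\tilde u+h+\tilde h)\,[h-\tilde h]_\Omega .
\]
\end{proposition}

\begin{proof}
Let $v=|u-\tilde u|$, $d=\one_\Omega|h-\tilde h|$ and $\nu=\nu[h]$. Subtracting the equations gives, in $\Omega$,
\[
Dv+\nu v\le\Qa(v,h)+S,\qquad S=\Qa(\tilde u,d)+\Qr(h+\tilde h,d)+\tilde u\,\nu[d].
\]
Let $a$ be the larger of $[v]_\Omega$ and $\|\nu^{1/r'}Vv\|_{L^{r'}(\Omega\times\R^3)}$. It is finite by Lemma~\ref{local}. Lemma~\ref{ode} and Proposition~\ref{absorb} for $(r',V)$ give
\[
a\le\|\one_{|x|<R}Vv(t_1)\|_{r'}+\|V\I S\|_{r'}+\vartheta a .
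\]
Absorb the last term and apply \eqref{N2}.
\end{proof}

\section{Global existence and uniqueness}\label{s6}

\subsection{The critical Lebesgue spaces}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence.} Let $\Gamma h=L_h(f_0,\Qr(h,h))$. By \eqref{lin} and \eqref{N1},
\[
\E(\Gamma h)\le C_1\big(\|Wf_0\|_r+\E(h)^2\big).
\]
For small $\delta_*$, the iterates $f^0=0$, $f^{i+1}=\Gamma f^i$ therefore satisfy $\E(f^i)\le2C_1\|Wf_0\|_r$. After decreasing $\delta_*$, Proposition~\ref{diff} and \eqref{S} give
\[
[f^{i+1}-f^i]_\Omega\le\tfrac12[f^i-f^{i-1}]_\Omega<\infty
\]
for every cone with $t_1=0$. So $f^i$ converges, locally uniformly in time along almost every characteristic, to some $f\ge0$, and $[f^i-f]_\Omega\to0$. Fatou's lemma gives $\E(f)\le2C_1\|Wf_0\|_r$. By Proposition~\ref{diff} again, $[\Gamma f^i-\Gamma f]_\Omega\to0$. Hence $f=\Gamma f$, which means that $f$ is a mild solution of \eqref{eq}.

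\emph{Uniqueness.} Let $\tilde f$ be another solution in the stated class, and suppose that $f$ and $\tilde f$ agree up to a maximal finite time $t_1$. They agree at $t_1$, by continuity along characteristics. Set both equal to zero after time $t_1+1$. Choose $I=[t_1,t_2]$ so short that $C\mathscr S_I(f+2\tilde f)<1$. Proposition~\ref{diff} gives $[f-\tilde f]_\Omega=0$ for every $R$, which contradicts the maximality of $t_1$. This proves (i).

\emph{Scattering.} Let $\nu=\nu[f]^\#$, $X=Wf^\#$, $A=W\Qa(f,f)^\#$ and $S=W\Qr(f,f)^\#$. By \eqref{lin}, \eqref{N1} and Proposition~\ref{absorb}, the quantities
\[
\sup_tX,\qquad\int_0^\infty\nu X^r\,dt,\qquad\int_0^\infty\nu^{1-r}A^r\,dt,\qquad\int_0^\infty S\,dt
\]
are finite for almost every $(x,p)$. Hence $(X^r)'=rX^{r-1}(A+S-\nu X)$ is integrable on $(0,\infty)$, and $X$ has a limit. Since $X\le Wf^*\in L^r$, dominated convergence proves (ii).

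\emph{Stability and optical depth.} Apply Proposition~\ref{diff} to two small solutions with $t_1=0$, absorb the last term, and let $t_2=R\to\infty$. This gives the Lipschitz bound in (iii). The choice $\tilde f=0$ gives $\|Vf^*\|_{r'}\lesssim\|Vf_0\|_{r'}$. Then \eqref{thin} is \eqref{N2} with $u=Uf_0$ and $d=f$. The last claim in (iv) follows from Lemma~\ref{local}.

\emph{Continuity in the critical norm.} Let $\|W(f_{0,k}-f_0)\|_r\to0$. In this step all suprema are over $[0,T]$. Put $d_k=(f_k-f)^*$. By Proposition~\ref{diff} and Lemma~\ref{local}, $d_k\to0$ in measure on bounded sets.

Given $\eta>0$, choose bounded, compactly supported $\phi(x,p)\ge0$ and $S(t,x,p)\ge0$ with
\[
\|W(f_0-\phi)\|_r+\big\|W\I|\Qr(f,f)-S|\big\|_r\le\eta .
\]
Let $\psi_k=L_{f_k}(\phi,S)^*$. We have $f_k=L_{f_k}(f_{0,k},\Qr(f_k,f_k))$, and on $[0,T]$
\[
\Qr(f_k,f_k)\le\Qr(f,f)+\Qr(f+f_k,Ud_k).
\]
So \eqref{lin} and \eqref{N1} give $f_k^*\le\psi_k+e_k$, with $e_k\ge0$ and
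\[
\|We_k\|_r\le C\eta+o(1)+C\delta_*\|Wd_k\|_r .
\]
By Proposition~\ref{linear}, the $\psi_k$ vanish for $|x|$ larger than a fixed $R$, and $\|(p^0)^{m+1}\psi_k\|_{2r}$ is bounded. Hence, for every measurable set $Z$,
\[
\|\one_ZW\psi_k\|_r\le C_\eta\|\one_Z\one_{|x|\le R}(p^0)^{-1}\|_{2r}.
\]
Thus the functions $(W\psi_k)^r$ are uniformly integrable and tight. Vitali's theorem gives $\|W\min\{d_k,f^*+\psi_k\}\|_r\to0$. Since $d_k\le\min\{d_k,f^*+\psi_k\}+e_k$, we conclude that
\[
\limsup_k\|Wd_k\|_r\le C\eta+C\delta_*\limsup_k\|Wd_k\|_r .
\]
Take $C\delta_*<1$ and let $\eta\to0$.
\end{proof}

\subsection{The anisotropic class}

\begin{proof}[Proof of Theorem~\ref{aniso}]
Write $W_p=UW_0(t,x,p)$. Let $\beta=B$ if $\gamma\ge0$, and $\beta=(p^0q^0)^{-1}$ if $\gamma<0$. In both cases $\beta$ is bounded, and $\beta\,d\omega\,dp\,dq$ is invariant under the exchange of incoming and outgoing momenta. By Propositions 3.1 and 3.4 of \cite{HLPZ}, there is $\epsilon_1>0$ such that, uniformly in $x,p$,
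\[
\iint\bigg[\frac{(B/W_q)^{\rho'}}{|\widehat p_1-\widehat q_1|^{\rho'/\rho}}
+\frac{\big(BW_p/(W_{p'}W_{q'})\big)^{\rho'}}{(\beta\,|\widehat p_1'-\widehat q_1'|)^{\rho'/\rho}}\bigg]d\omega\,dq\lesssim(1+t)^{-1-\epsilon_1}.
\]
Let $F=\|W_0u^*\|_{L^\infty_y}$ and $H=\|W_0h^*\|_{L^\infty_y}$. By H\"older's inequality in $(q,\omega)$,
\[
W_pQ^+(u,h)\lesssim(1+t)^{-\frac{1+\epsilon_1}{\rho'}}\Big(\iint\beta\,|\widehat p_1'-\widehat q_1'|\,F(x_1-t\widehat p_1',p')^\rho H(x_1-t\widehat q_1',q')^\rho\,d\omega\,dq\Big)^{1/\rho}.
\]
The same bound without primes on the momenta and without $\beta$ holds for $W_pu\,\nu[h]$. The right sides do not depend on $y$. Take the $L^\rho_{p,x_1}$ norm, apply H\"older's inequality in $t$, and exchange the momenta. The substitution $(t,x_1)\mapsto(x_1-t\widehat p_1,x_1-t\widehat q_1)$ has Jacobian $|\widehat p_1-\widehat q_1|$, so
\[
\|\I Q^+(u,h)\|_Y+\|\I(u\,\nu[h])\|_Y\lesssim\|u^*\|_Y\|h^*\|_Y .
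\]
For $h\ge0$, let $u\ge0$ solve $Du+\nu[h]u=Q^+(h,h)$ with $u(0)=f_0$. Then
\[
u^*\le f_0+\I Q^+(h,h),\qquad(u-\tilde u)^*\le\I\big(Q^+(h+\tilde h,|h-\tilde h|)+\tilde u\,\nu[|h-\tilde h|]\big).
\]
Hence $h\mapsto u$ is a contraction of $\{h\ge0:\|h^*\|_Y\le2\|f_0\|_Y\}$ when $\|f_0\|_Y$ is small.
\end{proof}

\section{Optimality of the exponents}\label{s7}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $f$ be a global mild solution, and let $Z\subset\R^6$ be a bounded set on which $f_0\ge A>0$ and $\tau_f\le M$. Since $Df\ge-\nu[f]f$, we have $f\ge A\exp(-M)\,U\one_Z$. Put $Z_{t,x}=\{p:(x-t\widehat p,p)\in Z\}$, so that $\int|Z_{t,x}|\,dx=|Z|$. As $|\widehat p-\widehat q|\le g\le|p-q|$, the kernel $K$ is comparable to $|p-q|^\gamma$ for bounded momenta. Therefore
\begin{equation}\label{lower}
M|Z|\ge\int_Z\tau_f\gtrsim A\exp(-M)\int_0^\infty\!\!\int_{\R^3}\iint_{Z_{t,x}\times Z_{t,x}}|p-q|^\gamma\,dp\,dq\,dx\,dt .
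\end{equation}
The constant depends only on the kernel and on a bound for the momenta in $Z$.

(i) For $t\ge1$, the set $Z_{t,x}$ has diameter $O(1/t)$, and it is empty unless $|x|\lesssim t$. By the Cauchy--Schwarz inequality, the integral in $x,p,q$ is at least $c\,t^{-\gamma-3}|Z|^2$. For $\gamma\le-2$ this is integrable in $t$ only if $|Z|=0$. The set $\{f_0>0,\ \tau_f<\infty\}$ is a countable union of such sets $Z$, so it is null.

(ii) Let $f_0=A\one_{E_0}$, where $E_0=\{|x|\le\lambda,\ |p|\le\mu\}$ and $\mu\le1$. Put $Z=E_0\cap\{\tau_f\le M\}$, $s=|Z|/|E_0|$ and $j=2+\max\{\gamma,0\}/3$. Every measurable $G\subset\{|p|\le\mu\}$ satisfies
\[
\iint_{G\times G}|p-q|^\gamma\,dp\,dq\gtrsim\mu^{6+\gamma}\big(|G|/\mu^3\big)^j .
\]
For $\gamma\le0$ this follows from $|p-q|\le2\mu$. For $\gamma>0$ it follows from $\int_G|p-q|^\gamma dq\gtrsim|G|^{1+\gamma/3}$.

If $t\le\lambda/\mu$, then $Z_{t,x}$ is empty for $|x|>2\lambda$. Jensen's inequality in $x$ and \eqref{lower} give $Ms\lambda^3\mu^3\gtrsim A\exp(-M)\lambda^4\mu^{5+\gamma}s^j$. Thus
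\[
s^{j-1}\lesssim\frac{M\exp(M)}{A\lambda\mu^{2+\gamma}},\qquad\text{whereas}\qquad
\|\langle x\rangle^{\ell_1}(p^0)^{m_1}f_0\|_\rho\lesssim A\langle\lambda\rangle^{\ell_1}(\lambda\mu)^{3/\rho}.
\]
The quotient of $A\lambda\mu^{2+\gamma}$ by the last bound is $\lambda^{1-3/\rho}\langle\lambda\rangle^{-\ell_1}\mu^{2+\gamma-3/\rho}$. According as the first, second or third inequality in \eqref{three} fails, it tends to infinity as $\lambda\to0$, $\mu\to0$ or $\lambda\to\infty$, with the other parameter equal to $1$. We can then choose $A$ so that the norm tends to $0$ and $A\lambda\mu^{2+\gamma}\to\infty$. This forces $s\to0$ for every $M$.
\end{proof}

\appendix
\section{Relativistic identities and auxiliary inequalities}

Write $\mathbf p=(p^0,p)$ and $(\mathbf p|\mathbf q)=-p^0q^0+p\cdot q$. Then $(\mathbf p|\mathbf q)=-1-g^2/2$ and $(\mathbf p-\mathbf q|\mathbf p-\mathbf q)=g^2$. Formula \eqref{post} says that
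\[
\mathbf p'=\tfrac12(\mathbf p+\mathbf q+g\mathbf n),
\]
where $\mathbf n$ is the image of $(0,\omega)$ under the boost from the center-of-momentum frame; see \cite{St2}. The map $\omega\mapsto\mathbf n$ is an isometry onto the unit sphere of $(\mathbf p+\mathbf q)^\perp$. So $d\omega$ is the intrinsic area measure of that sphere, and Lorentz transformations preserve it.

\begin{lemma}
Every collision satisfies
\begin{gather}
|\widehat p-\widehat q|\le\Delta(p,q)\le2,\qquad\mathfrak s\le4p^0q^0,\label{A1}\\
g(p',q)^2=zg^2,\qquad g(p',p)^2=(1-z)g^2,\label{A2}\\
\sqrt{p'^0}\le\sqrt{zp^0}+\sqrt{(1-z)q^0}.\label{A3}
\end{gather}
\end{lemma}

\begin{proof}
We have $p^0q^0|\widehat p-\widehat q|^2=g^2+2-p^0/q^0-q^0/p^0\le g^2$. Also $\mathfrak s\le2(p^0q^0+|p||q|+1)\le4p^0q^0$. This proves \eqref{A1}.

By the definition of $\theta$, $\mathbf n=\cos\theta\,(\mathbf p-\mathbf q)/g+\sin\theta\,\mathbf k$ for a unit vector $\mathbf k\perp\mathbf p,\mathbf q$. Hence
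\[
\mathbf p'=z\mathbf p+(1-z)\mathbf q+g\sqrt{z(1-z)}\,\mathbf k,
\]
which gives \eqref{A2}. For every $z\in[0,1]$ and either sign of $\mathbf k$, the right side is a possible outgoing momentum, so its energy is positive. The choice $z=q^0/E$ gives $g|k^0|\le2\sqrt{p^0q^0}$, and \eqref{A3} follows.
\end{proof}

\begin{lemma}[Stein and Weiss \cite{SW}]\label{sw}
Let $1<a,b<\infty$, $1/a+1/b\ge1$, $0<\lambda<n$, $\alpha<n/a'$, $\beta<n/b'$, $\alpha+\beta\ge0$ and $1/a+1/b+(\alpha+\beta+\lambda)/n=2$. Then
\[
\iint_{\R^n\times\R^n}\frac{|G(v)H(w)|}{|v|^\alpha|v-w|^\lambda|w|^\beta}\,dv\,dw\lesssim\|G\|_{L^a}\|H\|_{L^b}.
\]
\end{lemma}

\begin{lemma}\label{sub}
Assume \eqref{ang}, and let $0\le\alpha<1$. Uniformly in $A_1,A_2\in\R$ and $\lambda>0$, with $c=\lambda(1-z)/z$,
\[
\int_0^1\!\!\int_0^{2\pi}\big|1+A_1c+A_2\sqrt{c(1+c)}\cos\varphi\big|^{-\alpha}\sigma_0\,d\varphi\,dz\lesssim1 .
\]
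\end{lemma}

\begin{proof}
For real $a,b$ with $a^2\ne b^2$, write $|a+b|=R\sin^2\psi$ and $|a-b|=R\cos^2\psi$, where $0<\psi<\pi/2$. Since $a+b\cos\varphi=(a+b)\cos^2\frac\varphi2+(a-b)\sin^2\frac\varphi2$, for $0\le\varphi\le\pi$ we have
\[
|a+b\cos\varphi|\ge R\sin(\psi+\tfrac\varphi2)\,|\sin(\psi-\tfrac\varphi2)|\ge|a^2-b^2|^{1/2}|\sin(\psi-\tfrac\varphi2)| .
\]
The last step uses $\sin(\psi+\frac\varphi2)\ge\min\{\sin\psi,\cos\psi\}\ge\sin\psi\cos\psi$. So the integral in $\varphi$ is at most $C|(1+A_1c)^2-A_2^2c(1+c)|^{-\alpha/2}$.

The expression inside is a polynomial of degree at most two in $\xi=(1-z)/z$, equal to $1$ at $\xi=0$. Write it as $(1-\mu_1\xi)(1-\mu_2\xi)$ with $\mu_i\in\mathbb C$. By the Cauchy--Schwarz inequality and $|1-\mu_i\xi|\ge|1-|\mu_i|\xi|$, it suffices to bound $\int_0^1|1-\mu\xi|^{-\alpha}\sigma_0\,dz$ uniformly in $\mu\ge0$.

The region $|1-\mu\xi|\ge\frac12$ contributes at most $C\bar\sigma$. In the other region we use
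$\sigma_0\,|dz|=\frac14\sigma_0\sin^2\theta\,d\xi/\xi$ and \eqref{ang}. Its contribution is at most $C\int_{1/2}^{3/2}|1-\xi|^{-\alpha}d\xi/\xi<\infty$.
\end{proof}

\begin{lemma}\label{ode}
Let $1<b<\infty$, and let $\nu,A,S\ge0$ be locally integrable on an interval with left endpoint $t_1$, with $A=0$ where $\nu=0$. If $X\ge0$ is locally absolutely continuous and $X'+\nu X\le A+S$, then
\[
\max\big\{\sup X,\ \|\nu^{1/b}X\|_{L^b}\big\}\le X(t_1)+\|S\|_{L^1}+\|\nu^{-1/b'}A\|_{L^b}.
\]
\end{lemma}

\begin{proof}
We have $X\le X_1+X_2$, where $X_1'+\nu X_1=S$ with $X_1(t_1)=X(t_1)$, and $X_2'+\nu X_2=A$ with $X_2(t_1)=0$. Both $\sup X_1$ and $\int\nu X_1$ are at most $X(t_1)+\|S\|_{L^1}$, and hence so is $\|\nu^{1/b}X_1\|_{L^b}$. Young's inequality gives $(X_2^b)'+\nu X_2^b\le\nu^{1-b}A^b$. Integrating this bounds both norms of $X_2$ by $\|\nu^{-1/b'}A\|_{L^b}$.
\end{proof}

\end{document}
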